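\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Optimal constants for almost Ahlfors regular sets]{On the optimal constants in projection theorems for almost Ahlfors regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bH}{\mathbf{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
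\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Orponen and Ren constructed Ahlfors $(1,\log(1/\delta)^{74/(t-\tau)})$-regular sets whose projections have $\delta$-covering number at most $\delta^{-(1+t)/2}$ in a $\tau$-dimensional set of directions. We show that the optimal power of the logarithm is $(1-t)/(8(t-\tau))$ for $t<1-(1-\tau)^2/2$, and zero above this threshold. More generally, we find the sharp projection exponent as a function of the regularity constant of the set and the Frostman constant of the directions, whenever both are $\delta^{-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how small the projections of an Ahlfors $1$-regular set can be, when the constants in the problem grow as the scale $\delta$ shrinks. We write $\pi_\theta(x,y):=x+\theta y$, and $N_\delta$ for the $\delta$-covering number. Logarithms are in base $2$. A number $\tau\in(0,1)$ is fixed throughout, and
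\[
\alpha:=\tfrac{1+\tau}{2},\qquad \beta:=\tfrac{1-\tau}{2}.
\]

\begin{definition}[Admissible pairs]
Let $\mu$ be a Borel probability measure with $K:=\spt\mu\subset B(1)\subset\R^2$ and $\diam K>0$, and let $\nu$ be a Borel probability measure on $[0,1]$. The pair $(\mu,\nu)$ is \emph{$(C_\mu,C_\nu)$-admissible} if $\mu$ is \emph{Ahlfors $(1,C_\mu)$-regular},
\[
C_\mu^{-1}r\le\mu(B(x,r))\le C_\mu r,\qquad x\in K,\ 0<r\le\diam K,
\]
and $\nu(B(x,r))\le C_\nu r^\tau$ for all $x\in\R$ and $r>0$. Minimising over such pairs, we define
\[
\mathcal N(\delta,C_\mu,C_\nu):=\min_{(\mu,\nu)}\ \max_{\theta\in\spt\nu}N_\delta(\pi_\theta(K)).
\]
\end{definition}

If $C_\mu,C_\nu\le\delta^{-o(1)}$, then $\mathcal N\ge\delta^{-1+\beta+o(1)}$. This is due to Orponen and Shmerkin \cite{OS1}, and is a special case of the sharp Kaufman theorem of Ren and Wang \cite{RW}. If the constants do not depend on $\delta$, Orponen \cite{O} proved that $\mathcal N\ge\delta^{-1+o(1)}$. The following two examples show that large powers of a logarithm destroy this improvement. (The exponents are quoted from the arXiv version.)

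\begin{thm}[Orponen and Ren \cite{OR}]\label{old}
Let $0<\tau<t\le1$ be rational. There is an absolute constant $C$ such that $\mathcal N(\delta,C_\mu,C_\nu)\le\delta^{-(1+t)/2}$ for all small $\delta$, in each of the following cases:
\begin{itemize}
\item[(a)] $C_\mu=\log(1/\delta)^{\gamma}$ and $C_\nu=C$, where $\gamma=74/(t-\tau)$;
\item[(b)] $C_\mu=C$ and $C_\nu=C\log(1/\delta)^{\kappa}$, where $\kappa=3\tau(1-\tau)/(t-\tau)$.
\end{itemize}
\end{thm}

Our first main result gives the sharp exponent for all powers of the logarithm. Below, $C_0\geq 2$ is a suitable absolute constant.

\begin{thm}\label{main1}
Let $C\ge C_0$, let $\gamma,\kappa\ge0$, and assume that $\Gamma:=8\gamma+4\kappa/\tau>0$. Then, as $\delta\to0$,
\[
\mathcal N\big(\delta,C\log(1/\delta)^\gamma,C\log(1/\delta)^\kappa\big)=\delta^{-1+\Delta+o(1)},\qquad \Delta=\beta\cdot\max\Big\{\beta,\frac{\Gamma}{\Gamma+1}\Big\}.
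\]
\end{thm}

Comparing $\Delta$ with $(1-t)/2$ yields the optimal form of both parts of Theorem \ref{old}.

\begin{cor}\label{cor}
Let $0<\tau<t<1-(1-\tau)^2/2$ be real numbers. Then
\begin{itemize}
\item[(a)] Theorem \ref{old}(a) holds for every $\gamma>\frac{1-t}{8(t-\tau)}$ and fails for every $0<\gamma<\frac{1-t}{8(t-\tau)}$;
\item[(b)] Theorem \ref{old}(b) holds for every $\kappa>\frac{\tau(1-t)}{4(t-\tau)}$ and fails for every $0<\kappa<\frac{\tau(1-t)}{4(t-\tau)}$.
\end{itemize}
If $t>1-(1-\tau)^2/2$, the two statements hold for every $\gamma>0$ and $\kappa>0$.
\end{cor}

Theorem \ref{main1} is a special case of a formula which covers all subpolynomial constants. Write $\ell_1:=\log(1/\delta)$ and $\ell_{k+1}:=\max\{1,\log\ell_k\}$.

\begin{thm}\label{main2}
Let $C_\mu,C_\nu$ be functions of $\delta$ with $C_0\le C_\mu,C_\nu\le\delta^{-o(1)}$, and put
\begin{equation}\label{defW}
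W:=2\log C_\mu+\tau^{-1}\log C_\nu.
\end{equation}
Then, as $\delta\to0$,
\[
\mathcal N(\delta,C_\mu,C_\nu)=\delta^{-1+\Delta+o(1)},\qquad \Delta=\max_{k\ge1}\ \beta^k\,\frac{4W}{4W+\ell_{k+1}}.
\]
\end{thm}

\begin{remark}
Orponen and Ren asked how quickly the constants in the theorem of \cite{O} may grow. Theorem \ref{main2} answers this. Let $k\geq 1$ and $\beta^{k+1}<\epsilon<\beta^k$, and take $C_\mu=C_0\ell_k^\gamma$ and $C_\nu=C_0\ell_k^\kappa$. The bound $\mathcal N\ge\delta^{-1+\epsilon}$ holds for small $\delta$ if $\Gamma<\epsilon/(\beta^k-\epsilon)$, and fails if $\Gamma>\epsilon/(\beta^k-\epsilon)$. We do not decide the cases of equality, here or in Corollary \ref{cor}. As in \cite{OR}, only sets of dimension $1$ are considered.
\end{remark}

\begin{remark}
Here is the origin of the numerology. The construction starts from the idea in \cite{OR} of multiplying digit expansions and leaving room for the carries. At depth $n=\log(1/\delta)$, a digit of a product is a sum of about $n$ terms. With random signs this sum has size about $\sqrt n$, so $\frac12\log n$ binary places suffice. The constants $C_\mu,C_\nu$ allow the projections to stop branching for $W$ consecutive places. This can be repeated with a period $L$ satisfying $(1-\tau)L=2W+\frac12\log n$, and $W/L$ is the term $k=1$ in Theorem \ref{main2}. The other terms come from nesting the construction.

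The lower bound shows that neither $W$ nor $\frac12\log n$ can be improved. For the first, we prove a version of the sharp Kaufman theorem with explicit dependence on both constants. It uses the multiscale method of Orponen and Shmerkin, and the case of bounded $C_\nu$ is close to \cite[Theorem 1.4]{OS2}. For the second, we show that projections are locally invariant under certain translations, up to an error of about $n^{-1/2}$. This step is modelled on the commutator (or high entropy) argument of Einsiedler and Katok \cite{EK}. The principle that branching forces saturation goes back to Hochman's inverse theorem \cite{Ho}, and was applied to pairs of nearby projections in \cite{O,Wu}.
\end{remark}

\subsection*{Structure of the paper}
The results we quote are collected in Section \ref{s:prel}. The examples are built in Section \ref{s:constr}. Sections \ref{s:local} and \ref{s:step} prove the two halves of the lower bound, and Section \ref{s:proof} deduces Theorem \ref{main2}.

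\section{Preliminaries}\label{s:prel}

We let $\delta$ run through a sequence tending to $0$. Objects not declared fixed may depend on $\delta$, and $o(\cdot)$ refers to this limit. We write $\N=\{1,2,\ldots\}$ and
\[
\psi_\sigma(t):=\min\{t,\tfrac{\sigma+t}{2},1\}.
\]
We need the sharp Kaufman theorem in the following form.

\begin{thm}[Ren and Wang]\label{RW}
For $\sigma\in(0,1]$, $t\in(0,2]$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for small $\rho\in2^{-\N}$. Let $\mu,\nu$ be Borel measures of mass at most $1$ on $[0,1)^2$ and $[0,1)$, with $\mu(B(p,r))\le\rho^{-\eta}r^t$ and $\nu(B(\theta,r))\le\rho^{-\eta}r^\sigma$ for all balls of radius $r\ge\rho$. Let $E\subset[0,1)^2\times[0,1)$ be a Borel set whose sections $E_\theta$ all satisfy $N_\rho(\pi_\theta(E_\theta))\le\rho^{\epsilon-\psi_\sigma(t)}$. Then $(\mu\times\nu)(E)\le\rho^\eta$.
\end{thm}

\begin{proof}
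We recall the standard deduction from \cite[Theorem 4.1]{RW}. A family of dyadic $\rho$-cubes is a $(\rho,t,C)$-set if each ball of radius $r\ge\rho$ meets at most a proportion $Cr^t$ of it. The cited theorem says the following, for $\eta$ small enough. If each square in a $(\rho,t,\rho^{-7\eta})$-set meets $M$ dyadic $\rho$-tubes whose slopes form a $(\rho,\sigma,\rho^{-7\eta})$-set, then there are $\gtrsim\rho^{\epsilon/2-\psi_\sigma(t)}M$ tubes in total.

Assume that $(\mu\times\nu)(E)>\rho^\eta$. In each dyadic $\rho$-interval $I$, pick $\theta_I$ maximising $\mu(E_\theta)$ up to a factor $2$. Link $I$ to the $\rho$-squares meeting $E_{\theta_I}$. By pigeonholing, there are families $\mathcal Q$ of squares and $\mathcal I$ of intervals, each with masses constant up to a factor $2$, whose linked pairs have total mass at least $\rho^{2\eta}$. At least $\rho^{3\eta}|\mathcal Q|$ squares in $\mathcal{Q}$ are then linked to $M:=\lceil\rho^{3\eta}|\mathcal I|\rceil$ intervals in $\mathcal{I}$, and these families satisfy the non-concentration conditions above. The fibres of $\pi_{\theta_I}$ through $E_{\theta_I}$, $I\in\mathcal I$, determine $\lesssim|\mathcal I|\rho^{\epsilon-\psi_\sigma(t)}$ tubes. This is a contradiction if $3\eta<\epsilon/2$.
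\end{proof}

We also use two results from additive number theory. \emph{Mann's theorem} \cite{Ma} concerns sets $A,B\subset\N\cup\{0\}$ which both contain $0$. If $0<d\le1$ and $|A\cap[1,x]|+|B\cap[1,x]|\ge dx$ for $x=1,\ldots,m$, then $|(A+B)\cap[1,m]|\ge dm$. \emph{Green's removal lemma} \cite[Theorem 1.5]{Gr} concerns three subsets of an abelian group of order $m$. If they contain at most $\eta m^2$ solutions of $i+j=k$, then all solutions can be destroyed by deleting $\eta'm$ elements, where $\eta'\to0$ as $\eta\to0$.

\begin{lemma}\label{mann}
Let $a,b,c>0$ with $a+b+c>1$. There is $\eta>0$ such that the following holds for large $m$. Assume that $A,B,C\subset\{0,\ldots,m-1\}$ satisfy $|C|\ge(c-\eta)m$ and
\[
|A\cap[0,x)|\ge ax-\eta m,\qquad|B\cap[0,x)|\ge bx-\eta m,\qquad x=0,\ldots,m.
\]
Then $i+j-k\in\{0,1,2\}$ for at least $\eta m^2$ triples $(i,j,k)\in A\times B\times C$.
\end{lemma}

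\begin{proof}
If not, three applications of the removal lemma in $\Z/4m\Z$ allow us to assume that there are no such triples, while the hypotheses hold with some $\eta'$ which tends to $0$ with $\eta$. Fix $a'\in(0,a)$ and $b'\in(0,b)$ with $1-c<a'+b'\le1$. Let $x=i_0$ minimise $|A\cap[0,x)|-a'x$ over $0\le x\le m$. Then $i_0=O(\eta'm)$, and $|A\cap[i_0,i_0+x)|\ge a'x$ for $x\le m-i_0$. In particular $i_0\in A$. Define $j_0$ similarly from $B$ and $b'$. Apply Mann's theorem to
\[
\{0\}\cup((A-i_0+1)\cap\N)\quad\text{and}\quad\{0\}\cup((B-j_0+1)\cap\N).
\]
It follows that $A+B-\{0,1,2\}$ has at least $(a'+b')(m-i_0-j_0)-1$ elements in $[0,m)$. For small $\eta'$ one of them lies in $C$, a contradiction.
\end{proof}

\section{The main construction}\label{s:constr}

The next proposition supplies all the upper bounds in Theorem \ref{main2}.

\begin{proposition}\label{constr}
Fix $k\in\N$ and $w\in(0,\infty)$. Assume that $C_\mu,C_\nu\ge C_0$ and $\liminf W/\ell_{k+1}\ge w$. Then
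\[
\mathcal N(\delta,C_\mu,C_\nu)\le\delta^{-1+\beta^k\cdot4w/(4w+1)+o(1)}.
\]
\end{proposition}

For $S\subset\N$, let $\sigma_S$ be the law of $\sum_{i\in S}\pm2^{-i}$ with independent uniform signs. Write $\mathcal C(S):=\spt\sigma_S\subset[-1,1]$ and $S(m):=|S\cap[1,m]|$. The sums over $i\le m$ take $2^{S(m)}$ values, which are $2^{1-m}$-separated, and the tails are at most $2^{-m}$. Hence, with absolute constants,
\begin{equation}\label{digits}
\sigma_S(B(x,r))\sim2^{-S(m)},\qquad x\in\mathcal C(S),\ r\sim2^{-m},\ m\geq 0.
\end{equation}
We first show that the $i$th digit of $\theta$ only needs
\[
\omega(i):=\lceil\tfrac12\log i+3\log\log(4i)\rceil
\]
places for its carries. Intervals of digit positions are understood as sets of integers.

\begin{lemma}\label{carry}
For every $T\subset\N$ there is a compact set $\Theta\subset\mathcal C(T)\cap[0,1]$ with $\sigma_T(\Theta)\ge\frac14$ and the following property. Let $P,Y\subset\N$ and $n\in\N$. Let $S\subset\Z\cap(-\infty,n]$ be a union of $N$ finite intervals. Assume that $S$ contains $P\cap[1,n]$, and contains $[i+j-\omega(i),i+j]$ whenever $i\in T$, $j\in Y$ and $i+j\le n$. Then, for an absolute constant $C\in\N$,
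\[
N_{2^{-n}}(\mathcal C(P)+\theta\,\mathcal C(Y))\le Cn\,2^{|S|+N}\binom{Cn+N}{N},\qquad\theta\in\Theta.
\]
\end{lemma}

\begin{proof}
For signs $(\epsilon_i)_{i\in T}$ and integers $t\ge0$, let $Q_t(z):=\sum_{i\in T\cap[2^t,2^{t+1})}\epsilon_iz^i$. With probability at least $\frac12$,
\begin{equation}\label{SZ}
\sup_{|z|=1}|Q_t(z)|\lesssim(t+1)2^{t/2}\qquad\text{for all }t\ge0.
\end{equation}
This is a weak form of the Salem--Zygmund inequality \cite{SZ}. It follows by applying Hoeffding's inequality at $O(4^t)$ equally spaced points of the circle, where $|Q_t'|\le2\cdot4^t$. The sign sequences satisfying \eqref{SZ} form a compact symmetric set. Let $\Theta$ consist of the non-negative sums $\sum\epsilon_i2^{-i}$ arising from them.

Fix $\theta\in\Theta$. For $x=\sum x_m2^{-m}\in\mathcal C(P)$ and $y=\sum y_j2^{-j}\in\mathcal C(Y)$, with digits in $\{0,\pm1\}$,
\[
x+\theta y=\sum_m2^{-m}\Big(x_m+\sum_tc_{t,m}\Big),\qquad c_{t,m}:=\sum_{i\in T\cap[2^t,2^{t+1})}\epsilon_iy_{m-i}.
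\]
The terms with $m>n$ contribute $O(n2^{-n})$, and those with $m\le n$ vanish unless $m\in S$. By Cauchy--Schwarz, Parseval and \eqref{SZ}, we have $\sum_{m\le n}|c_{t,m}|\lesssim n(t+1)2^{t/2}$. For each maximal interval $I=(a,b]$ of $S$, define the integer
\[
z_I:=\sum_{m\in I}2^{b-m}\Big(x_m+\sum_tc_{t,m}\Big).
\]
If $m\in I$ and $c_{t,m}\ne0$, then $m-\omega(2^t)>a$, so $2^{b-m}\le2^{|I|}2^{-t/2}(t+2)^{-3}$. Consequently $\sum_I2^{-|I|}|z_I|\le Cn$. There are at most $\binom{Cn+N}{N}$ choices for the vector of integer parts of $2^{-|I|}|z_I|$, and each leaves at most $2^{|S|+N}$ choices for $(z_I)_I$. The last vector determines $x+\theta y$ up to $O(n2^{-n})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constr}]
Let $n:=\lceil\log(1/\delta)\rceil$. Choose integers $0\le p\le\log(C_\mu/C_0)$ and $0\le q\le\tau^{-1}\log(C_\nu/C_0)$ such that
\[
n_0:=2p+q=(w+o(1))\ell_{k+1}.
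\]
Set $n_k:=n$, and $n_{r-1}:=\lceil\log n_r\cdot\log\log n_r\rceil$ for $2\le r\le k$. Then $\log n_1=(1+o(1))\ell_{k+1}$. For $1\le r\le k$, define
\[
\omega_r:=\omega(n_r),\qquad L_r:=\Big\lceil\frac{2n_{r-1}+\omega_r}{1-\tau}\Big\rceil=o(n_r).
\]
We have $n_0/L_1\to\beta\cdot4w/(4w+1)$, and $n_{r-1}/L_r\to\beta$ for $r\ge2$. Let
\[
V_0:=(0,n_0],\qquad V_r:=V_{r-1}+\{jL_r:0\le j<\lfloor n_r/L_r\rfloor\}\subset(0,n_r],\qquad V:=V_k.
\]
Then
\begin{equation}\label{sizeV}
|V|/n\to\beta^k\cdot4w/(4w+1).
\end{equation}
Define $T'\subset(n_0,\infty)$ to contain $(n,\infty)$, and to agree on $(n_{r-1},n_r]$ with
\begin{equation}\label{defT}
(n_{r-1},L_r-n_{r-1}]\ \cup\ \bigcup_{j\ge1}\big(jL_r+n_{r-1}+\omega_r,\ (j+1)L_r-n_{r-1}\big].
\end{equation}
For $m=jL_r+n_{r-1}+\omega_r$, $j\geq 1$, the set \eqref{defT} has at least $\omega_r+j\tau L_r\ge\tau(m-n_{r-1})$ elements up to $m$. These values of $m$ are the ends of its gaps, so the bound $\tau(m-n_{r-1})$ holds for all $m$. Summing over $r$ gives $T'(m)\ge\tau(m-n_0)$ for all $m$.

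\subsubsection*{The measures}
Put
\[
P:=\N\setminus(V+p),\qquad Y:=V+3p,\qquad\overline Y:=(0,p]\cup Y,\qquad T:=T'-2p.
\]
For every $m\ge0$,
\[
P(m)+\overline Y(m)-m=\min\{m,p\}-|V\cap(m-3p,m-p]|\in[-p,p],
\]
and $T(m)=T'(m+2p)\ge\tau(m-q)$. Let $\mu$ be the image of $\sigma_P\times\sigma_{\overline Y}$ under dilation by $\frac12$. Let $\nu$ be the normalised restriction of $\sigma_T$ to the set $\Theta$ from Lemma \ref{carry}. By \eqref{digits}, the pair $(\mu,\nu)$ is $(C_02^p,C_02^{\tau q})$-admissible if $C_0$ is a large absolute constant. Hence it is $(C_\mu,C_\nu)$-admissible.

\subsubsection*{The projections}
The set $V$ is a union of translates of $V_r$. Call the corresponding translates of $(0,n_r]$ the \emph{$r$-blocks}. Since $L_{r+1}\ge2n_r$, points in distinct $r$-blocks differ by more than $n_r$. Let $V^\circ$ be obtained from $V$ by deleting the last $\omega(L_r)$ positions of every $(r-1)$-block, for $1\le r\le k$. Since $\omega(L_r)=O(\log n_{r-1})$, we have $|V\setminus V^\circ|=o(n)$. Also, $V^\circ$ is a union of $O(n/n_0)=o(n)$ intervals. We claim that
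\begin{equation}\label{avoid}
v'-v\notin[i-\omega(i),i],\qquad v'\in V^\circ,\ v\in V,\ i\in T'\cap[1,n].
\end{equation}
Assume that this fails for some $i\in(n_{r-1},n_r]$. Then $0<v'-v\le n_r$, so $v$ and $v'$ lie in the same $r$-block. Thus $\dist(v'-v,L_r\Z)<n_{r-1}$. Since $\omega(i)\le\omega_r$, this forces $i$ into the first interval in \eqref{defT}. Therefore
\[
n_{r-1}-\omega(L_r)<v'-v\le L_r-n_{r-1}.
\]
The second inequality places $v$ and $v'$ in the same $(r-1)$-block. The first then shows that $v'$ was deleted, and \eqref{avoid} follows.

Let $S:=[-C,n]\setminus(V^\circ+p)$, where $C:=\max_i(\omega(i)-i)$. If $i\in T$, $j\in Y$ and $i+j\le n$, then $i+2p\in T'\cap[1,n]$. So, by \eqref{avoid} and the monotonicity of $\omega$, Lemma \ref{carry} applies to $S$, with $N=o(n)$ and $|S|=n-|V|+o(n)$. Finally, $\mathcal C(\overline Y)$ is a union of $2^p=2^{o(n)}$ translates of $\mathcal C(Y)$. Hence
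\[
N_\delta(\pi_\theta(\spt\mu))\le2^{n-|V|+o(n)},\qquad\theta\in\spt\nu,
\]
and \eqref{sizeV} completes the proof.
\end{proof}

\section{Kaufman's theorem with two constants}\label{s:local}

From now on, $(\mu,\nu)$ is an arbitrary $(C_\mu,C_\nu)$-admissible pair, depending on $\delta$. Let $X=(X_1,X_2)$, $\theta$ and $\xi$ be independent, with laws $\mu$, $\nu$ and Lebesgue measure on $[0,1]$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$.

For $a\ge0$, let $\mathcal D_a$ be the grid of dyadic intervals of length $2^{-\lfloor a\rfloor}$, translated by $\xi$. Let $\mathcal P_\theta(a,b)$ be the partition of $\R^2$ into the parallelograms
\[
\{p:p_2\in I,\ \pi_\theta(p)\in J\},\qquad I\in\mathcal D_a,\ J\in\mathcal D_b.
\]
Writing $\mathcal P[x]$ for the cell of a partition $\mathcal P$ containing $x$, define the random variables
\[
H(a,b):=-\log\mu(\mathcal P_\theta(a,b)[X]),\qquad G(a):=-\log\nu(\mathcal D_a[\theta]).
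\]
Both are non-decreasing in each variable. We will often use the following observation, which follows by summing over the cells of $\mathcal{P}$. If each cell of $\mathcal P$ meets at most $N$ cells of $\mathcal Q$ of positive measure, then
\begin{equation}\label{compare}
\mu\{p:\mu(\mathcal Q[p])\le\epsilon\,\mu(\mathcal P[p])\}\le N\epsilon.
\end{equation}

\begin{lemma}
For deterministic $a\le a'$, $b\le b'$ and $R\ge0$, the following hold outside an event of probability $O(2^{-R})$:
\begin{itemize}
\item[(P1)] $H(a',b')-H(a,b)\le(a'-a)+(b'-b)+R$, $\ G(a')-G(a)\le a'-a+R$, and $G(0)\le R$;
\item[(P2)] $H(a',b')-H(a',b)\le H(a,b')-H(a,b)+R$;
\item[(P3)] $|H(a,a)-a|\le\log C_\mu+R$.
\end{itemize}
Moreover, we always have $G(a)\ge\tau a-\log C_\nu-O(1)$.
\end{lemma}

\begin{proof}
Property (P1) follows from \eqref{compare} and its analogue for $\nu$. For (P2), fix $\xi$ and $\theta$. Each cell of $\mathcal P_\theta(a,b)$ is divided by $\mathcal P_\theta(a',b')$ into rows and columns. Summing the products of the row masses and the column masses gives
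\[
\mathbb E\,2^{H(a',b')+H(a,b)-H(a',b)-H(a,b')}\le1,
\]
and Markov's inequality applies. For (P3), the cells of $\mathcal P_\theta(a,a)$ have mass $O(C_\mu2^{-a})$, and $O(C_\mu2^a)$ of them meet $K$; now use \eqref{compare}. The last claim is the Frostman condition.
\end{proof}

For $a\le b$, we define the \emph{deficit}
\[
D(a,b):=\max\big\{(b-a)-H(a,b)+H(a,a),\ \ H(b,b)-H(a,b)\big\}.
\]
The first term is the information missing from the projection between the scales $2^{-a}$ and $2^{-b}$. The second is the information left in the fibre.

\begin{proposition}\label{local}
Let $a_0\ge0$ and $L\to\infty$ be deterministic, with $W=O(L)$. Then, for every fixed $\epsilon>0$, a.a.s.
\[
D(a_0,a_0+L)\le\beta L+\alpha W+\epsilon L.
\]
\end{proposition}

We first prove the corresponding statement for scaling limits of $H$ and $G$.

\begin{definition}[Profiles]
Let $g\colon[0,1]\to\R$ be continuous and non-decreasing, with $g(0)=0$. A function $h\colon[0,1]^2\to\R$ with $h(0,0)=0$ is a \emph{$g$-profile} if it is non-decreasing and $1$-Lipschitz in each variable, satisfies (P2) with $R=0$, and has the following property.
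\begin{itemize}
\item[(K)] Let $0\le a\le b\le b+l\le1$, $\sigma\in(0,1]$ and $t\in[0,2]$. Assume that
\begin{equation}\label{gFrost}
g(b-a+v)\ge g(b-a)+\sigma v,\qquad v\in[0,l],
\end{equation}
and that $h(a+v,b+v)\ge h(a,b)+tv$ for $v\in[0,l]$. Then $h(a,b+l)\ge h(a,b)+\psi_\sigma(t)l$.
\end{itemize}
\end{definition}

\begin{lemma}\label{profile}
Let $h$ be a $g$-profile and $p,q\geq 0$. Assume that $h(v,v)-v$ has oscillation at most $p$ on $[0,1]$, and that $g(c)\ge\tau(c-q)$ for $c\in[0,1]$. Then
\[
\max\{1-h(0,1),\ h(1,1)-h(0,1)\}\le\beta+\alpha(p+q).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: consequences of (K).} Assume \eqref{gFrost}. Let $f(v):=h(a+v,b+v)$, and let $F$ be the greatest convex minorant of $f$ on $[0,l]$. We claim that
\begin{equation}\label{minorant}
h(a,b+l)-h(a,b)\ge\int_0^l\psi_\sigma(F'(v))\,dv.
\end{equation}
Fix $N\in\N$. For $0\le i\le2N$, let $v_i$ minimise $f(v)-iv/N$ on $[0,l]$. The sequence $v_i$ is non-decreasing, and we may take $v_0=0$ and $v_{2N}=l$. Property (K) at the point $(a+v_i,b+v_i)$, followed by (P2), gives
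\[
h(a,b+v_{i+1})-h(a,b+v_i)\ge\psi_\sigma(i/N)(v_{i+1}-v_i).
\]
Since $F'\le(i+1)/N$ on $(v_i,v_{i+1})$, we obtain \eqref{minorant} by summing and letting $N\to\infty$.

Next, still assuming \eqref{gFrost}, for $t\in[0,2]$ and $m\in\R$ we have
\begin{equation}\label{linear}
f(v)\ge m+tv\text{ on }[0,l]\quad\Longrightarrow\quad h(a,b+l)\ge m+\psi_\sigma(t)l.
\end{equation}
Indeed, $F(v)\ge m+tv$, so convexity gives $\int_0^l(t-F')_+\le F(0)-m=h(a,b)-m$. Now use \eqref{minorant} and $\psi_\sigma(F')\ge\psi_\sigma(t)-(t-F')_+$.

\emph{Step 2: symmetry.} The function $h^*(a,b):=h(1-b,1-a)-h(1,1)+a+b$ also satisfies the hypotheses of the lemma. Only (K) needs an argument. With $(a',b'):=(1-b-l,1-a-l)$, the assumption on $h^*$ in (K) reads
\[
h(a'+v,b'+v)\ge h(a'+l,b'+l)-(2-t)(l-v),\qquad v\in[0,l].
\]
Since $b'-a'=b-a$, we may apply \eqref{linear} with slope $2-t$. This gives
\[
h^*(a,b+l)-h^*(a,b)=h(a',b'+l)-h(a'+l,b'+l)+l\ge(\psi_\sigma(2-t)+t-1)l=\psi_\sigma(t)l.
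\]
As $1-h^*(0,1)=h(1,1)-h(0,1)$, it now suffices to prove that $h(0,1)\ge\alpha(1-p-q)$.

\emph{Step 3: decomposing $g$.} Fix $N\in\N$, and put $t_i:=i/N$. For $0\le i\le N$, let $c_i$ minimise $g(c)-\tau t_ic$ on $[0,1]$, with $c_0=0$. Then $c_0\le\ldots\le c_N\le c_{N+1}:=1$, and \eqref{gFrost} holds with $\sigma=\tau t_i$ whenever $b-a=c_i$. Set $\mathbf t(c):=t_i$ for $c\in[c_i,c_{i+1})$. For $i<N$ we have $g(c_{i+1})-g(c_i)\le\tau t_{i+1}(c_{i+1}-c_i)$. Summing, and using $g(c_N)\ge\tau(c_N-q)$, we find
\begin{equation}\label{budget}
\int_0^1(1-\mathbf t)=\int_0^{c_N}(1-\mathbf t)\le q+1/N.
\end{equation}
Moreover,
\begin{equation}\label{crude}
h(a,b)\ge b-p-\int_0^{b-a}(1-\alpha\mathbf t),\qquad0\le a\le b\le1.
\end{equation}
For $b-a\le c_1$, this follows from $h(a,b)\ge h(a,a)\ge a-p$. If \eqref{crude} holds on the line $b-a=c_i$, $i\geq 1$, then \eqref{linear} with $t=1$ extends it to $c_i\le b-a\le c_{i+1}$, because $\psi_{\tau t_i}(1)\ge\alpha t_i$.

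\emph{Step 4: a path.} We move a point $(a,b)$ from the origin in stages $i=0,\ldots,N$, stopping as soon as $b=1$. Stage $i$ starts on the line $b-a=c_i$, and consists of two moves. The first, omitted for $i=0$, goes along this line to a minimiser of $h(a',a'+c_i)-t_ia'$ over $a'\in[a,1-c_i]$. The second increases $b$ alone, until $b-a=c_{i+1}$ or $b=1$.

Consider a move in which $b$ increases by $l$, and $h(a,b)$ increases by $d$. If it is a first move, the minorant in Step 1 has slopes $s\in[0,t_i]$, and for these $\psi_{\tau t_i}(s)\ge\alpha s$. By \eqref{minorant} and (P2), the quantity $h(0,b)$ increases by at least $\alpha d$. If it is a second move, it starts at a minimiser, so (K) gives $d\ge\psi_{\tau t_i}(t_i)l=\alpha t_il$. (For $i=0$ this inequality is trivial.) By (P2), the quantity $h(0,b)$ increases by at least $d\ge\alpha d+\alpha\beta t_il$.

The path ends at some point $(1-c,1)$. Adding up the moves, and using \eqref{crude} and \eqref{budget},
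\[
h(0,1)\ge\alpha h(1-c,1)+\alpha\beta\int_0^c\mathbf t\ge\alpha\Big(1-p-\int_0^c(1-\mathbf t)\Big)\ge\alpha(1-p-q-1/N).
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Write
\[
\widetilde H(a,b):=\frac{H(a_0+aL,a_0+bL)-H(a_0,a_0)}{L},\qquad\widetilde G(c):=\frac{G(cL)}{L}.
\]
We start with an approximate version of (K). Fix rational $\sigma\in(0,1]$, $t\in(0,2]$ and $\zeta>0$. Let $\eta$ be given by Theorem \ref{RW} for $(\sigma,t,\zeta)$, and let $N:=\lceil5/\eta\rceil$. Fix rational $0\le a\le b<b+l\le1$, and put $c:=b-a$. We claim that the following event has probability $o(1)$:
\begin{equation}\label{event}
\begin{gathered}
\widetilde H(a+v,b+v)-\widetilde H(a,b)\ge tv-\tfrac lN\ \text{ and }\ \widetilde G(c+v)-\widetilde G(c)\ge\sigma v-\tfrac lN\\
\text{for all } v\in\{\tfrac lN,\tfrac{2l}N,\ldots,l\},\quad\text{but}\quad\widetilde H(a,b+l)-\widetilde H(a,b)\le(\psi_\sigma(t)-3\zeta)l.
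\end{gathered}
\end{equation}
Let $\bar a:=\lfloor a_0+aL\rfloor$, $\bar c:=\lfloor cL\rfloor$, $\bar b:=\bar a+\bar c$, $l_i:=\lfloor ilL/N\rfloor$ and $\rho:=2^{-l_N}$. By (P1), such rounding a.a.s. changes $H$ and $G$ by $o(L)$. Let $J_i:=\mathcal D_{\bar c+l_i}[\theta]$, let $\theta_0$ be the left endpoint of $J_0$, and put
\[
Q_i:=\mathcal P_{\theta_0}(\bar a+l_i,\bar b+l_i)[X],\qquad P:=\mathcal P_\theta(\bar a,\bar b+l_N)[X].
\]
Since $|\theta-\theta_0|\le2^{-\bar c}$, each cell of $\mathcal P_{\theta_0}(\bar a+l_i,\bar b+l_i)$ meets $O(1)$ cells of $\mathcal P_\theta(\bar a+l_i,\bar b+l_i)$, and conversely. By \eqref{compare}, a.a.s.
\[
-\log\mu(Q_i)=H(\bar a+l_i,\bar b+l_i)+o(L),\qquad-\log\mu(P\cap Q_0)=H(\bar a,\bar b+l_N)+o(L).
\]
Thus, outside an event of probability $o(1)$, \eqref{event} implies for $0\le i\le N$ that
\begin{equation}\label{event2}
\frac{\mu(Q_i)}{\mu(Q_0)}\le\rho^{(ti-2)/N},\qquad\frac{\nu(J_i)}{\nu(J_0)}\le\rho^{(\sigma i-2)/N},\qquad\frac{\mu(P\cap Q_0)}{\mu(Q_0)}\ge\rho^{\psi_\sigma(t)-2\zeta}.
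\end{equation}
Condition on $\xi$, $J_0$ and $Q_0$. Then $X$ and $\theta$ remain independent. Up to translations, the maps $p\mapsto(2^{\bar b}\pi_{\theta_0}(p),2^{\bar a}p_2)$ and $\theta\mapsto2^{\bar c}(\theta-\theta_0)$ send $Q_0$ to $[0,1)^2$ and $J_0$ to $[0,1)$. They turn the cells $Q_i$ into dyadic squares, and the new projection is a translate of $2^{\bar b}\pi_\theta(p)$.

The first condition in \eqref{event2} now involves $X$ alone, and the second involves $\theta$ alone. The two conditional laws, restricted by these conditions and rescaled, satisfy the ball conditions of Theorem \ref{RW} with constant $O(\rho^{-4/N})\le\rho^{-\eta}$. For each $\theta$, the third condition holds for at most $\rho^{2\zeta-\psi_\sigma(t)}$ cells $P$, and each of these projects to an interval of length $\rho$ after rescaling. So \eqref{event2} has conditional probability at most $\rho^\eta$. This proves the claim.

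Suppose that the proposition fails. Pass to a subsequence on which the probability of failure is bounded below, $2\log C_\mu/L\to p$, and $\tau^{-1}\log C_\nu/L\to q$. Consider the complements of the events \eqref{event}, together with (P1)--(P3) for $R=\sqrt L$ at all rational arguments of $\widetilde H,\widetilde G$. These are countably many events, each holding a.a.s. By a diagonal argument, we may choose for each $\delta$ an outcome in the failure event, so that each of them holds for all small $\delta$.

Along a further subsequence, monotonicity and (P1) show that $\widetilde H\to h$ and $\widetilde G\to g$ uniformly, with Lipschitz limits. The limits satisfy (K). Indeed, a counterexample to (K) has $t,l>0$, and persists for slightly smaller rational $\sigma,t$, with a margin $4\zeta l$ for some rational $\zeta>0$. As $N$ does not depend on $(a,b,l)$, nearby rational values of $(a,b,l)$ would then satisfy \eqref{event} for all small $\delta$. The other hypotheses of Lemma \ref{profile} pass directly to the limit. The conclusion of that lemma contradicts the choice of the outcomes.
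\end{proof}

\section{From short to long ranges of scales}\label{s:step}

The next proposition turns a bound for the deficit over about $\log n$ scales into a bound over $n$ scales, and gains a factor $\beta$. The allowance $\frac14$ in its hypothesis is what produces the sharp powers in Corollary \ref{cor}.

\begin{proposition}\label{step}
Fix $\Lambda>0$, and let $n\to\infty$ with $W=o(n)$. Assume that for all fixed $c,\epsilon>0$, and all deterministic $a\ge0$ and $L=(c+o(1))\log n$, a.a.s.
\begin{equation}\label{hyp}
D(a,a+L)\le\big(\Lambda(c+\tfrac14)+\epsilon\big)\log n.
\end{equation}
Then, for every fixed $\epsilon>0$ and deterministic $a\ge0$, a.a.s. $D(a,a+n)\le(\beta\Lambda+\epsilon)n$.
\end{proposition}

Since $a$ may depend on $\delta$, the hypothesis is automatically uniform in $a$. In proving the conclusion, we may assume by (P1) that $a$ is an integer. Fix a large integer $M$, and set
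\[
q:=\Big\lfloor\frac{\log n}{4M}\Big\rfloor,\qquad\rho:=2^{-q},\qquad m:=\lfloor n/q\rfloor,\qquad r_j:=2^{-a}\rho^j.
\]
Write $\bH(j,k):=H(a+jq,a+kq)/q$. Given a deterministic integer $j_0\in[0,m)$, define
\begin{gather*}
t_i:=\frac{G((i+1)q)-G(iq)}{q},\qquad y_j:=\bH(j+1,m)-\bH(j,m),\\
u_k:=1-\bH(j_0,k+1)+\bH(j_0,k).
\end{gather*}
Let $\sT\subset[0,m)$ and $\sY,\sU\subset[j_0,m)$ be the random sets of indices at which $t_i$, $y_j$ and $u_k$, respectively, are at least $q^{-1/2}$. These are the scales at which $\nu$ branches, the fibre branches, and the projection fails to be saturated.

\begin{lemma}\label{key}
Fix an integer $1\le e\le2M-10$. The expected number of triples $(i,j,k)\in\sT\times\sY\times\sU$ with $i+j=k+e$ is $o(m^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a martingale.} Fix $k<m$. Write $Z:=\pi_\theta(X)$ and $I:=\mathcal D_{a+kq}[Z]$. Let $S_j:=\R\times\mathcal D_{a+jq}[X_2]$ be the strip of height $r_j$ containing $X$. Let $\phi\colon\R\to[0,1]$ be $1$-Lipschitz, with $\phi=1$ on $[-1,1]$ and $\phi=0$ outside $[-2,2]$. Define
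\[
F_j(z):=\frac1{\mu(S_j\cap\pi_\theta^{-1}I)}\int_{S_j\cap\pi_\theta^{-1}I}\phi\Big(\frac{z-\pi_\theta(p)}{r_{k+1}}\Big)\,d\mu(p).
\]
This is the conditional expectation of $\phi((z-Z)/r_{k+1})$ given $(\xi,\theta,I,S_j)$. So $(F_j)_j$ is a martingale, bounded by an absolute constant in the Hilbert norm $(\int r_{k+1}^{-1}|F|^2+r_{k+1}|F'|^2)^{1/2}$. This norm dominates $\|F\|_\infty$. By the orthogonality of martingale differences,
\begin{equation}\label{mart}
\sum_{j<m}\mathbb E\|F_{j+2M}-F_j\|_\infty^2\lesssim M.
\end{equation}
Put $\eta:=\rho^{2M-1}$ and $J:=j+2M$. Given $j,k$ and $\xi$, call $(X,\theta)$ \emph{good} if
\begin{equation}\label{good}
\|F_J-F_j\|_\infty\le\eta,\qquad\dist(Z,\partial I)\ge10r_k/q,\qquad F_J(Z)\ge\rho^2.
\end{equation}
Let $\epsilon_{j,k}$ be the probability that $(X,\theta)$ is not good. The second condition fails with probability $O(1/q)$, because of the random translation $\xi$. The third fails with probability at most $\rho$, by \eqref{compare}. Since $n\ge\rho^{-4M}$, we have $m\eta^2\gtrsim\rho^{-2}/q\to\infty$. Hence \eqref{mart} gives
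\begin{equation}\label{fewbad}
\sum_{j,k<m}\epsilon_{j,k}=o(m^2).
\end{equation}

\emph{Step 2: changing the direction.} Fix $i,j,k$ with $i+j=k+e$ and $j\ge j_0$. Assume that $(X,\theta)$ and $(X,\tilde\theta)$ are good, and that $|\tilde\theta-\theta|\le\rho^i$. Objects attached to $(X,\tilde\theta)$ carry a tilde. We claim that, for some $\lambda>0$,
\begin{equation}\label{transfer}
F_j(z)=\lambda\widetilde F_j\big(z+(\tilde\theta-\theta)X_2\big)+O(\rho^{-2}\eta),\qquad|z-Z|\le5r_k/q.
\end{equation}
Write $\tilde z:=z+(\tilde\theta-\theta)X_2$, so that $\tilde z-\widetilde Z=z-Z$. For $p\in S_J$,
\[
|(\tilde z-\pi_{\tilde\theta}(p))-(z-\pi_\theta(p))|=|\tilde\theta-\theta||X_2-p_2|\le\rho^ir_J\le\eta r_{k+1}.
\]
So the integrands defining $F_J(z)$ and $\widetilde F_J(\tilde z)$ differ by at most $\eta$ on $S_J$. By the second condition in \eqref{good}, both vanish on $S_J\setminus(\pi_\theta^{-1}I\cap\pi_{\tilde\theta}^{-1}\tilde I)$. Therefore
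\[
|F_J(z)-\lambda\widetilde F_J(\tilde z)|\le\eta,\qquad\lambda:=\frac{\mu(S_J\cap\pi_{\tilde\theta}^{-1}\tilde I)}{\mu(S_J\cap\pi_\theta^{-1}I)}.
\]
Taking $z=Z$, the third condition in \eqref{good} gives $\lambda\le2\rho^{-2}$. The first condition now yields \eqref{transfer}.

\emph{Step 3: two points and two directions.} Assume in addition that $X'\in\mathcal P_\theta(a+jq,a+mq)[X]$, that $(X',\theta)$ and $(X',\tilde\theta)$ are good, and that
\begin{equation}\label{sep}
|\tilde\theta-\theta|\ge\rho^{i+2},\qquad|X_2'-X_2|\ge r_{j+2}.
\end{equation}
We claim that then
\begin{equation}\label{saturated}
\bH(j,k+1)-\bH(j,k)\ge1-O(q^{-1}\log q).
\end{equation}
The number $s:=(\tilde\theta-\theta)(X_2'-X_2)$ satisfies $r_{k+e+4}\le|s|\le r_{k+1}$. The projections of $X$ and $X'$ are within $2r_{k+1}$ of each other in both directions. By \eqref{good}, the two points therefore have the same $I$, $\tilde I$ and $S_j$, and hence the same functions $F_j$ and $\widetilde F_j$. Apply \eqref{transfer} to $X$ and to $X'$, with constants $\lambda$ and $\lambda'$. If $\lambda\ge\lambda'$, then for $|z-Z|\le r_k/q$,
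\[
F_j(z+s)=\lambda\widetilde F_j\big(z+(\tilde\theta-\theta)X_2'\big)+O(\rho^{-2}\eta)\ge F_j(z)-O(\rho^{-2}\eta).
\]
If $\lambda<\lambda'$, the same inequality holds for $-s$, and we change the sign of $s$.

Iterate this inequality from $z=Z$, at most $r_k/(q|s|)\le\rho^{-e-4}$ times. The total error is $O(\rho^{2M-e-7})=O(\rho^3)$, whereas $F_j(Z)\ge\rho^2-\eta$. Hence
\[
F_j(Z+ls)\ge\tfrac12F_j(Z),\qquad l\in\Z,\ 0\le l\le r_k/(q|s|).
\]
Among these points we can choose $\gtrsim1/(q\rho)$ which are $5r_{k+1}$-separated. The values of $F_j$ at such points sum to at most $1$. Thus $\rho^{\bH(j,k+1)-\bH(j,k)}\le F_j(Z)\lesssim q\rho$, which is \eqref{saturated}.

\emph{Step 4: resampling.} Given $(X,\theta,\xi)$, sample $X'$ from $\mu$ conditioned on $\mathcal P_\theta(a+jq,a+mq)[X]$. Independently, sample $\tilde\theta$ from $\nu$ conditioned on $\mathcal D_{iq}[\theta]$. Given $\xi$, both $\theta$ and $\tilde\theta$ have law $\nu$. Given $(\xi,\theta,\tilde\theta)$, both $X$ and $X'$ have law $\mu$. So each of the four pairs in Step 3 fails to be good with probability $\epsilon_{j,k}$.

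If $i\in\sT$ and $j\in\sY$, then with conditional probability at least $\frac14$ we have $\tilde\theta\notin\mathcal D_{(i+1)q}[\theta]$ and $X'\notin S_{j+1}$. This implies \eqref{sep}, unless $\theta$ or $X_2$ is within relative distance $\rho$ of an endpoint of the corresponding interval. The latter event has probability $O(\rho)$. Finally, by (P2) with $R=\log q$, the bound \eqref{saturated} implies $u_k\le O(q^{-1}\log q)$, and so $k\notin\sU$, outside an event of probability $O(1/q)$. Altogether,
\[
\tfrac14\,\mathbb P(i\in\sT,\ j\in\sY,\ k\in\sU)\le4\epsilon_{j,k}+O(1/q).
\]
Sum over $j,k$ and use \eqref{fewbad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Fix $d>\beta\Lambda$ and $\epsilon>0$. By (P3), the two terms defining $D(a,a+n)$ a.a.s. differ by $o(n)$. So, by (P1), it suffices to show that a.a.s.
\begin{equation}\label{goal}
\sum_{j<m}y_j\le(d+\epsilon)m.
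\end{equation}
Put $M':=M-7$ and $\Lambda':=(\Lambda M+1)/M'$. Choose $M$ so large that $b:=d/\Lambda'>\beta$, that is, $\tau+2b>1$. Let $N$ be a further large fixed integer. We consider the $N$ candidates $j_0=\lfloor lm/N\rfloor$, $0\le l<N$. For each of them, write
\[
\sY^+:=\sY+\{0,\ldots,M'\},\qquad\sU^+:=\sU+\{0,\ldots,M'\}.
\]

By (P1), the expectations of $(t_i-1)_+$ and $(y_j-1)_+$ are $O(1/q)$. Hence a.a.s.
\begin{equation}\label{excess}
\sum_{i<m}(t_i-1)_++\sum_{j<m}(y_j-1)_+=o(m).
\end{equation}
Combining this with the lower bound for $G$, and $\log C_\nu=o(n)$, we have a.a.s.
\begin{equation}\label{densT}
|\sT\cap[0,x)|\ge\tau x-o(m),\qquad0\le x\le m.
\end{equation}
We claim that a.a.s., for every candidate $j_0$ and every interval $I=[j_0,j_0+x)\subset[j_0,m)$,
\begin{equation}\label{densY}
\sum_{j\in I}y_j\le\Lambda'|\sY^+\cap I|+O(m/N),\qquad\sum_{k\in I}u_k\le\Lambda'|\sU^+\cap I|+O(m/N),
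\end{equation}
where the implicit constants do not depend on $N$.

Consider an interval $[j,j+l)\subset[j_0,m)$ with $l\le N$. By (P2), the sums of $y$ and of $u$ over it are a.a.s. at most $D(a+jq,a+(j+l)q)/q+o(1)$. By \eqref{hyp} with $c=l/(4M)$, they are a.a.s. at most
\begin{equation}\label{short}
\Lambda(l+M)+1\le\Lambda'(l+M'),
\end{equation}
uniformly in $j$. Split $[j_0,m)$ into segments of length $N$. By Markov's inequality, a.a.s. all but $o(m)$ segments have the property that the bound \eqref{short} holds on every subinterval. By \eqref{excess} and $u_k\le1$, the other segments and an incomplete last segment contribute at most $o(m)$ to the sums in \eqref{densY}.

Take a segment with this property. Divide its points of $\sY$ into maximal clusters in which consecutive points differ by at most $M'$. A cluster whose convex hull contains $l$ integers gives $l+M'$ points of $\sY^+$. Different clusters give disjoint sets of points, and at most $M'$ of all these points lie outside the segment. Outside the hulls we have $y_j<q^{-1/2}$. Applying \eqref{short} to each hull, the sum of $y_j$ over the segment is at most $\Lambda'$ times the number of points of $\sY^+$ in it, plus $\Lambda'M'+o(1)$. The same argument applies to $\sU$. Summing over the segments proves \eqref{densY}.

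By (P3) and Lemma \ref{key}, we also have a.a.s., for every candidate $j_0$,
\begin{gather}
\sum_{j_0\le k<m}u_k=\sum_{j_0\le j<m}y_j+o(m),\label{balance}\\
|\{(i,j,k)\in\sT\times\sY\times\sU:1\le i+j-k\le2M-10\}|=o(m^2).\label{fewtriples}
\end{gather}

Suppose that an outcome satisfies \eqref{excess}--\eqref{densY}, \eqref{balance} and \eqref{fewtriples}, but not \eqref{goal}. Choose the candidate $j_0$ maximising $\sum_{j_0\le j<m}(y_j-d)$. The maximum exceeds $\epsilon m$, so $m':=m-j_0\ge\epsilon m/2$ by \eqref{excess}. By maximality and $y_j\ge0$,
\[
\sum_{j_0\le j<j_0+x}y_j\ge dx-O(m/N),\qquad0\le x\le m'.
\]
Now \eqref{densY} and \eqref{balance} give
\[
|\sY^+\cap[j_0,j_0+x)|\ge bx-O(m/N),\qquad|\sU^+\cap[j_0,m)|\ge bm'-O(m/N).
\]
If $N$ was chosen large enough, Lemma \ref{mann} applies, with parameters $(\tau,b,b)$, to the intersections of $[0,m')$ with
\[
\sT,\qquad\sY^+-j_0,\qquad\sU^+-j_0+M'+1.
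\]
It yields $\gtrsim m^2$ triples. Each of them comes from some $(i,j,k)\in\sT\times\sY\times\sU$ with $1\le i+j-k\le2M'+3\le2M-10$, and each $(i,j,k)$ is used at most $(M'+1)^2$ times. This contradicts \eqref{fewtriples}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s:proof}

Write $\ell_1(n):=n$ and $\ell_{k+1}(n):=\max\{1,\log\ell_k(n)\}$. For $w\in[0,\infty]$, let
\[
\Lambda(w):=\max\Big\{\beta,\frac{4w}{4w+1}\Big\},\qquad\Lambda(\infty):=1.
\]

\begin{proposition}\label{lower}
Fix $k\in\N$ and $w\in[0,\infty]$. Let $n\to\infty$, and assume that $W=o(\ell_k(n))$ and $\limsup W/\ell_{k+1}(n)\le w$. Then, for every fixed $\epsilon>0$ and deterministic $a\ge0$, a.a.s.
\[
D(a,a+n)\le(\beta^k\Lambda(w)+\epsilon)n.
\]
\end{proposition}

\begin{proof}
We use induction on $k$. By Proposition \ref{step}, it suffices to verify \eqref{hyp} with $\Lambda=\beta^{k-1}\Lambda(w)$. Let $L=(c+o(1))\log n$.

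Suppose first that $k=1$. By (P1), a.a.s. $D(a,a+L)\le(c+\epsilon)\log n$. This is enough if $c\le w$, since then $c\le\Lambda(w)(c+\frac14)$. If $c>w$, Proposition \ref{local} gives a.a.s. $D(a,a+L)\le(\beta c+\alpha w+\epsilon)\log n$, and
\[
\beta c+\alpha w=w+\beta(c-w)\le\Lambda(w)(w+\tfrac14)+\Lambda(w)(c-w)=\Lambda(w)(c+\tfrac14).
\]

Suppose next that $k\ge2$. Then $\ell_{k-1}(L)$ is comparable to $\ell_k(n)$, and $\ell_k(L)=(1+o(1))\ell_{k+1}(n)$. So the case $k-1$ applies with $L$ in place of $n$, and gives \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
It suffices to prove the formula along a subsequence of any given sequence $\delta\to0$. We may therefore assume that $w_k:=\lim W/\ell_{k+1}\in[0,\infty]$ exists for all $k\ge0$. By hypothesis, $w_0=0$.

Let $(\mu,\nu)$ attain the minimum $\mathcal N=\mathcal N(\delta,C_\mu,C_\nu)$, and let $n:=\lceil\log(1/\delta)\rceil$. For $\theta\in\spt\nu$, the set $K$ meets $O(\mathcal N)$ cells of $\mathcal P_\theta(0,n)$. By \eqref{compare} and $H(0,0)\ge0$, a.a.s.
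\begin{equation}\label{final}
\log\mathcal N\ge H(0,n)-o(n)\ge n-D(0,n)-o(n).
\end{equation}

If $w_k=0$ for every $k$, then $\Delta\to0$. In this case Proposition \ref{lower} applies for every $k$, so \eqref{final} gives $\mathcal N\ge\delta^{-1+o(1)}$. The opposite bound is trivial.

Otherwise, let $k\ge1$ be the first index with $w_k>0$. Then $w_{k+1}=\infty$, and $\Delta\to\beta^k\Lambda(w_k)$. Proposition \ref{lower} and \eqref{final} give $\mathcal N\ge\delta^{-1+\Delta+o(1)}$. For the opposite bound, apply Proposition \ref{constr} twice: with the index $k$ and $w\nearrow w_k$, and with the index $k+1$ and $w\to\infty$. These give the two terms in the maximum defining $\beta^k\Lambda(w_k)$.
\end{proof}

In the setting of Theorem \ref{main1} we have $4W=\Gamma\ell_2+O(1)$, so $w_1=\Gamma/4>0$ and $\Delta\to\beta\Lambda(\Gamma/4)$. This proves Theorem \ref{main1}, and with it Corollary \ref{cor}.

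\end{document}
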